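# Sharp error theory for the upwind difference scheme for a Caputo two-point boundary value problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stynes and Gracia proved that their upwind scheme for a Caputo boundary value problem of order δ∈(1,2) has nodal error O(h^{δ−1}). We prove the sharp bound O(h), with no logarithm and no mesh restriction. It holds for less regular data and for all nonnegative Robin parameters, including Dirichlet conditions, where the comparison principle fails. The constant is independent of δ if the convection coefficient satisfies max b<1, and the threshold 1 cannot be improved. We also derive an error expansion valid up to the singular endpoint. It shows that a fixed combination of three solutions of the unmodified scheme has error O(h^δ). On the data class of Stynes and Gracia, no method that samples the data on a uniform mesh has a higher order.

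## 1. Introduction

Let 1<δ<2 and σ=δ−1. Consider

$$
\begin{aligned}
&Lu:=-D_*^\delta u+bu'+cu=f\quad\text{on }(0,1),\\
&B_0u:=u(0)-\alpha_0u'(0)=\gamma_0,\qquad B_1u:=u(1)+\alpha_1u'(1)=\gamma_1,
\end{aligned}\tag{1.1}
$$

where $D_*^\delta$ is the Caputo derivative. A solution is a function $u\in C^1[0,1]$ with $D_*^\delta u\in C[0,1]$ that satisfies (1.1).

Let $N\ge2$, $h=1/N$, $x_j=jh$, $DU_j=(U_{j+1}-U_j)/h$ and $b^\pm=\max(\pm b,0)$. Put

$$
a_n=\frac{n^{1-\sigma}-(n-1)^{1-\sigma}}{\Gamma(2-\sigma)},\qquad
\partial V_j=h^{-\sigma}\sum_{k=1}^j a_{j-k+1}(V_k-V_{k-1}).
$$

With $V=DU$, the scheme of Stynes and Gracia [1] is

$$
\begin{aligned}
&L_hU_j:=-\partial V_j+b_j^+V_{j-1}-b_j^-V_j+c_jU_j=f_j\qquad(1\le j\le N-1),\\
&B_0^hU:=U_0-\alpha_0V_0=\gamma_0,\qquad B_1^hU:=U_N+\alpha_1V_{N-1}=\gamma_1 .
\end{aligned}\tag{1.2}
$$

For grid functions, $\|\cdot\|_\infty$ is the maximum over the nodes.

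### Known results

Let $C^{2,2-\delta}$ be the Banach space of $y\in C[0,1]\cap C^2(0,1]$ with

$$\|y\|_*=\|y\|_\infty+\sup x^{1-\sigma}|y'|+\sup x^{2-\sigma}|y''|<\infty .$$

The main theorem of [1] states that $\|U-u\|_\infty\le Ch^{\delta-1}$ if $b,c,f\in C^{2,2-\delta}$, $c\ge0$, $\alpha_1\ge0$ and $\alpha_0\ge1/(\delta-1)$. The first test problem in [1] converges at first order uniformly in δ, while the second deteriorates as δ→1. The authors left the explanation open.

The central difference variant was studied in [2]. The best rates that I know for schemes of this type concern the closely related Riemann–Liouville–Caputo derivative. Gracia, O'Riordan and Stynes [3] proved almost first-order convergence for a two-point problem. Gracia and Stynes [4] proved first-order convergence for a time-dependent problem with reflecting boundary conditions.

For the continuous problem, Stynes and Gracia [5] identified the role of $\max b$ in the formation of a boundary layer as δ→1. Better rates than δ−1 are also known for different methods, such as the difference scheme of Lyu, Vong and Wang [6] and the collocation methods of [7, 8], which reach high order on graded meshes. The present paper concerns (1.2) itself and uniform meshes.

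### New results

Define spaces $Y$ and $X$ by the norms

$$
\|z\|_Y=\int_0^1|z|+\operatorname*{ess\,sup}_{0<x<1}x|z(x)|,\qquad \|y\|_X=|y(0)|+\|y'\|_Y,
$$

where $y$ is absolutely continuous on $[0,1]$. The space $X$ does not depend on δ, involves only one derivative, and contains $C^{2,2-\delta}$. Note that $\|x^\gamma\|_X=1+\gamma$ for every $\gamma>0$.

Given $b,c\in X$, one can always choose $M\ge1$, $\lambda\ge1$ and $\varepsilon>0$ with

$$
\|b\|_X,\ \|c\|_X,\ |\alpha_1|\le M,\qquad \lambda^\sigma\ge\beta+\varepsilon,\quad\text{where }\beta:=\max b^+ .\tag{1.3}
$$

**Theorem 1 (first order).** Let $b,c,f\in X$.

(a) If $c\ge0$ and $\alpha_0,\alpha_1\ge0$, then (1.1) is uniquely solvable, (1.2) is uniquely solvable for every $N\ge2$, and

$$
\|U-u\|_\infty\le Ch\,(\|f\|_X+|\gamma_0|+|\gamma_1|),\tag{1.4}
$$

where $C$ depends only on $M,\lambda,\varepsilon$.

(b) Let $c,\alpha_0,\alpha_1$ have arbitrary signs, and suppose that the homogeneous problem (1.1) has only the zero solution. Then for all large $N$ the scheme is uniquely solvable and (1.4) holds with $C$ independent of $N,f,\gamma_0,\gamma_1$. The same is true if $bu'$ is discretised by central differences.

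**Theorem 2 (dependence on δ).** Fix $b,c\in X$ with $c\ge0$, and fix $\alpha_1\ge0$. Let $f\in X$.

(a) If $\max b<1$, then (1.4) holds with one constant for all $\delta\in(1,2)$, $\alpha_0\ge0$ and $N\ge2$. For arbitrary $b$, the same is true for $\delta\in[\delta_0,2)$, for each $\delta_0>1$.

(b) The threshold 1 is sharp. Take $b\equiv\beta\ge1$, $c=f=0$, $\alpha_0=1/(\delta-1)$, $\alpha_1=\gamma_0=0$ and $\gamma_1=1$. Then for every $N\ge2$,

$$
\liminf_{\delta\to1}\|U-u\|_\infty\ge\frac13,\qquad
\|U-u\|_\infty\ge\frac1{2+2\beta}-4\exp\big(-h\beta^{1/(\delta-1)}\big).
$$

(c) If $b(0)<1$ and $\min c>0$, then $\|U-u\|_\infty\le Ch\|D_*^\delta u\|_X$ with one constant for all $\delta\in(1,2)$, $\alpha_0\ge1/(\delta-1)$ and $N\ge2$.

In Test Problem 1 of [1] one has $b=x^2$ and $c=1+x$, and $D_*^\delta u$ is a sum of five powers $x^\gamma$, $0\le\gamma\le3$, with coefficients bounded in δ. So (c) proves the δ-uniform first order observed there. Part (b) shows that for $b\equiv\beta>1$ one may need $N$ of order $\beta^{1/(\delta-1)}$ before the error becomes small. For the values $b=2$, $\delta=1.1$ in Test Problem 2 this number is 1024, which is consistent with the stagnation reported there.

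**Theorem 3 (expansion and optimal extrapolation).** Fix δ. Let $b,c,f\in C^{2,2-\delta}$, $c\ge0$ and $\alpha_0,\alpha_1\ge0$.

(a) There are $w_1,w_2\in C[0,1]$, independent of $h$, with $w_2=0$ if $\delta\le3/2$, such that for all $N\ge2$

$$
\|U-u-hw_1-h^{3-\delta}w_2\|_\infty\le Ch^\delta(\|f\|_*+|\gamma_0|+|\gamma_1|).
$$

For $b=c=0$ and $f=-1$ one has $w_1\not\equiv0$. Hence the order in Theorem 1 is sharp for every δ.

(b) Let $U^{h}$ denote the solution of (1.2) with mesh width $h$, and put $\rho=2^{3-\delta}$. At the nodes of the coarsest mesh,

$$
\Big\|\frac{2\rho\,U^{h/4}-(\rho+2)\,U^{h/2}+U^{h}}{\rho-1}-u\Big\|_\infty\le Ch^\delta(\|f\|_*+|\gamma_0|+|\gamma_1|).
$$

(c) Let $b=c=0$ and $\gamma_0=\gamma_1=0$. There is $c_*>0$ such that the following holds for all large $N$. Every rule, linear or not, that approximates $(u(x_j))_{j=0}^N$ from the values $f(ih/4)$, $0\le i\le4N$, has error at least $c_*h^\delta$ for some $f$ with $\|f\|_*\le1$.

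Thus, under the hypotheses of [1], the output of the same scheme yields order δ instead of δ−1, and order δ is optimal.

**Method.** We treat (1.1) as a Volterra equation for $u'$ and use shooting, as Kopteva and Stynes do in [8]. We invert ∂ with the complementary kernel of Liao, Li and Zhang [9], where the inequality $e_n\ge0$ of Lemma 1 below also appears. The main new ingredients are a two-sided estimate of this kernel with absolute constants, and a stability theory in a discrete analogue of the convolution algebra $Y$.

## 2. The discrete kernel

For $\gamma>0$ let $\omega_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$ when $t>0$, and $\omega_\gamma(t)=0$ when $t\le0$. Write $(y*z)(x)=\int_0^xy(x-t)z(t)\,dt$, $J^\gamma z=\omega_\gamma*z$ and $J=J^1$. We use $\omega_\gamma*\omega_{\gamma'}=\omega_{\gamma+\gamma'}$, and the bounds $1/\Gamma(\gamma)\le1$ and $1/\Gamma(1+\gamma)\le3/2$ for $0<\gamma\le1$.

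Since $x(y*z)=(xy)*z+y*(xz)$, we have

$$\|y*z\|_Y\le\|y\|_Y\|z\|_Y,\qquad \|\omega_\sigma\|_Y\le3 .$$

Also $\|y\|_\infty\le\|y\|_X$ and $\|yz\|_X\le3\|y\|_X\|z\|_X$.

For sequences indexed from 1, define

$$
(A\star B)_j=\sum_{k=1}^jA_{j-k+1}B_k,\qquad \|A\|_h=h\sum_j|A_j|+\max_jx_j|A_j| .
$$

In the norm, $j$ runs over $1,\dots,N$, or over $1,\dots,N-1$ if $A_N$ is not defined. The product ⋆ is commutative and associative. Put $[z]_k=\int_{x_{k-1}}^{x_k}|z|$. From $x_j\le x_{j-k+1}+x_k$, and $x_k\le2x_{k-1}$ for $k\ge2$, we get

$$
\|A\star B\|_h\le h^{-1}\|A\|_h\|B\|_h,\qquad \|[z]\|_h\le2h\|z\|_Y,\qquad \|(A_{j-1})_j\|_h\le2\|A\|_h\ \text{ if }A_0=0.\tag{2.1}
$$

The numbers $a_n=\int_{n-1}^n\omega_{1-\sigma}$ decrease strictly to 0, and

$$
h^\sigma\partial V_j=a_1V_j-\sum_{k=1}^{j-1}(a_{j-k}-a_{j-k+1})V_k-a_jV_0 .\tag{2.2}
$$

Define $p$ by $(p\star a)_n=1$ for all $n\ge1$. Put $P=h^\sigma p$ and $S_n=p_1+\dots+p_n$, with $S_0=0$. Then

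$$
\partial V_j=G_j\ \text{ for all }j\ge1\iff V_j=V_0+(P\star G)_j\ \text{ for all }j\ge1.\tag{2.3}
$$

**Lemma 1.** Let $e_n=\omega_{1+\sigma}(n)-S_n$. Then $p_n>0$, $e_n\ge0$, and for all $\lambda>0$

$$
\sum_{n\le N}P_n\le\frac32,\qquad\|P\|_h\le3h,\qquad\sum_{n\ge1}P_ne^{-\lambda x_n}\le\lambda^{-\sigma},\qquad\|(h^\sigma e_n)_n\|_h\le48h .
$$

*Proof.* We have $p_1=1/a_1$ and $a_1p_n=\sum_{k<n}(a_{n-k}-a_{n-k+1})p_k$ for $n\ge2$. Hence $p_n>0$.

For $0<\gamma<1$ put $\eta^\gamma_n=\int_{n-1}^n\omega_\gamma-\omega_\gamma(n)\ge0$. For $n\ge2$,

$$\eta_n^\gamma\le\omega_\gamma(n-1)-\omega_\gamma(n)\le1/(n-1).$$

Therefore $\sum_n\eta_n^\gamma\le1/\Gamma(1+\gamma)\le2$ and $n\eta_n^\gamma\le2$. This gives $\|\eta^\gamma\|_h\le4h$.

Let $\phi(t)=\sum_{i\ge1}p_i\,\omega_{1-\sigma}(t-i+1)$, so that $(\omega_\sigma*\phi)(n)=S_n$. On the cell $(k-1,k)$ the function φ is decreasing and has integral $(p\star a)_k=1$. Its infimum there is $1-\theta_k$, where $\theta=p\star\eta^{1-\sigma}$.

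For $k\le n$ the function $t\mapsto\omega_\sigma(n-t)$ increases on this cell. Let $I_k$ be its integral over the cell. Then

$$
I_k-\theta_k\eta^\sigma_{n-k+1}=(1-\theta_k)I_k+\theta_k\,\omega_\sigma(n-k+1)\le\int_{k-1}^k\omega_\sigma(n-t)\phi(t)\,dt\le I_k .
$$

The lower bound holds because $\phi-(1-\theta_k)$ is nonnegative with integral $\theta_k$. The upper bound is Chebyshev's integral inequality. Summing over $k\le n$ gives

$$0\le e_n\le(p\star\eta^{1-\sigma}\star\eta^\sigma)_n .\tag{2.4}$$

In particular $\sum_{n\le N}P_n\le\omega_{1+\sigma}(1)\le3/2$, and

$$
\sum_{n\ge1} P_ne^{-\lambda x_n}=\lambda\int_0^\infty e^{-\lambda x}h^\sigma S_{\lfloor x/h\rfloor}\,dx\le\lambda\int_0^\infty e^{-\lambda x}\omega_{1+\sigma}(x)\,dx=\lambda^{-\sigma}.
$$

Kaluza's theorem [10] states that the reciprocal of a power series with positive log-convex coefficients has nonpositive coefficients after the constant term. The sequence $a_n=\int_0^1\omega_{1-\sigma}(n-1+t)\,dt$ is log-convex by the Cauchy–Schwarz inequality. Since $(1-z)\sum p_nz^{n-1}=1/\sum a_nz^{n-1}$, the sequence $p_n$ is nonincreasing. Hence $x_nP_n\le h\sum_{k\le n}P_k\le3h/2$ for $n\le N$, and $\|P\|_h\le3h$. The last bound of the lemma now follows from (2.4) and (2.1). ∎

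### A comparison grid function

For $g\in C[0,1]$ and $u\in C^1[0,1]$, the relation $D_*^\delta u=g$ is equivalent to $u'=u'(0)+J^\sigma g$ (see, for example, the proof of Theorem 3.2 in [1]). For such a $u$, write $v=u'$ and define

$$
\tilde V_0=v(0),\qquad\tilde V_j=v(0)+(P\star g)_j\quad(1\le j\le N),\qquad\tilde U_j=u(0)+h\sum_{i=0}^{j-1}\tilde V_i,
$$

where $g$ is sampled at $x_1,x_2,\dots$. Then $B_0^h\tilde U=B_0u$. By (2.3), $\partial\tilde V_j=g_j$ exactly, so

$$
L_h\tilde U_j-(Lu)(x_j)=b_j^+(\tilde V_{j-1}-v_j)-b_j^-(\tilde V_j-v_j)+c_j(\tilde U_j-u_j).\tag{2.5}
$$

**Lemma 2.** If $g\in X$, then

$$
\|\tilde U-u\|_\infty+\|L_h\tilde U-Lu\|_h+|B_1^h\tilde U-B_1u|\le Ch\|g\|_X,
$$

where $C$ depends only on $M$.

*Proof.* Let $K(t)=h^\sigma S_{\lceil t/h\rceil}-\omega_{1+\sigma}(t)$. Summation by parts in $P\star g$ and integration by parts in $J^\sigma g$ give

$$\tilde V_j-v_j=g(0)K(x_j)+(K*g')(x_j).\tag{2.6}$$

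On $(x_{n-1},x_n]$ we have $|K|\le\kappa_n:=h^\sigma e_n+[\omega_\sigma]_n$, and $\|\kappa\|_h\le54h$. Thus $|\tilde V_j-v_j|\le|g(0)|\kappa_j+(\kappa\star[g'])_j$. By (2.1), $\|\tilde V-v\|_h\le108h\|g\|_X$.

Next, $v'=g(0)\omega_\sigma+J^\sigma g'$ satisfies $\|v'\|_Y\le3\|g\|_X$, and $|v_j-v_{j-1}|\le[v']_j$. By (2.1) again,

$$\|(\tilde V_{j-1}-v_j)_{j=1}^N\|_h\le Ch\|g\|_X .$$

The entry $j=N$ bounds $|\tilde V_{N-1}-v(1)|$. The rectangle rule for $v$ has error at most $h\|v'\|_{L^1}$, so $\|\tilde U-u\|_\infty\le Ch\|g\|_X$. Inserting these bounds in (2.5) completes the proof. ∎

## 3. Initial value problems

In this section $C$ depends only on $M,\lambda,\varepsilon$, and no sign is assumed for $c$.

**Lemma 3.** For $\varphi\in Y$ the equation $z=\varphi+J^\sigma(bz+cJz)$ has a unique solution $z\in L^1(0,1)$, and $\|z\|_Y\le C\|\varphi\|_Y$. If $\varphi\in C[0,1]$, then $z\in C[0,1]$ and $\|z\|_\infty\le C\|\varphi\|_\infty$.

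*Proof.* This is a weakly singular Volterra equation, so the Neumann series gives existence and uniqueness in $L^1$ and in $C[0,1]$.

Let $R(x)=x^{\sigma-1}E_{\sigma,\sigma}(-Mx^\sigma)$, where $E$ denotes the Mittag-Leffler function. It is classical [11] that $R\ge0$ and that its Laplace transform at λ is $1/(\lambda^\sigma+M)$. Hence $R+M\omega_\sigma*R=\omega_\sigma$, and so $0\le R\le\omega_\sigma$.

Add $MJ^\sigma z$ to both sides of the equation and apply $(I+MJ^\sigma)^{-1}=I-MR\,*$. This gives

$$
z=Tz+\psi,\qquad Tz=R*((M+b)z),\qquad\psi=\varphi-MR*\varphi+R*(cJz).
$$

We have $0\le M+b\le M+\beta$. So on $L^1(0,x)$, $x\le1$, and on $L^\infty(0,1)$, both with weight $e^{-\lambda t}$,

$$\|T\|\le\frac{M+\beta}{M+\lambda^\sigma}\le1-\frac{\varepsilon}{M+\lambda}.$$

Thus $(I-T)^{-1}=\sum T^n$ is bounded by $C$ on the corresponding unweighted spaces. In particular,

$$\int_0^x|z|\le C\|\varphi\|_{L^1}+C\int_0^x\Big(\int_0^t|z|\Big)dt .$$

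Gronwall's inequality gives $\|z\|_{L^1}\le C\|\varphi\|_{L^1}$. Consequently $\|\psi\|_Y\le C\|\varphi\|_Y$. For bounded φ we also get $\|\psi\|_\infty\le C\|\varphi\|_\infty$, which yields the bound on $\|z\|_\infty$. Finally,

$$xz=T(xz)+(xR)*((M+b)z)+x\psi .$$

The last two terms are bounded in $L^\infty$ by $C\|\varphi\|_Y$, and hence so is $xz$. ∎

**Lemma 4.** For $f\in X$ and $u_0,s\in\mathbb R$, the problem $Lu=f$, $u(0)=u_0$, $u'(0)=s$ has a unique solution, and

$$\|u\|_X+\|D_*^\delta u\|_X\le C\mathcal D,\qquad \mathcal D:=|u_0|+|s|+\|f\|_X .$$

*Proof.* With $v=u'$ and $u=u_0+Jv$, the problem reads $v=s+J^\sigma g$, where $g=bv+cu-f$. Lemma 3 gives a unique continuous $v$, with $\|v\|_\infty\le C\mathcal D$. So $\|u\|_X\le C\mathcal D$, and $r:=b'v+(cu-f)'$ satisfies $\|r\|_Y\le C\mathcal D$.

By Lemma 3 with $c$ replaced by 0, there is $z$ with

$$z=g(0)\omega_\sigma+J^\sigma r+J^\sigma(bz),\qquad\|z\|_Y\le C\mathcal D .$$

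Put $\bar v=s+Jz$. Apply $J$ to this equation and use $J(bz)=b\bar v-b(0)s-J(b'\bar v)$. We find that $d=\bar v-v$ satisfies

$$d=J^\sigma\big(bd-J(b'd)\big).$$

The nondecreasing function $m(x)=\max_{[0,x]}|d|$ therefore satisfies $m\le2MJ^\sigma m$. Iterating gives $m\le(2M)^nJ^{n\sigma}m\to0$. So $v=\bar v$, whence $\|v\|_X\le C\mathcal D$ and $\|g\|_X\le C\mathcal D$. ∎

**Lemma 5.** Arbitrary values of $Z_0$, $DZ_0$ and $L_hZ$ determine a unique grid function $Z$. If $Z_0=DZ_0=0$, then

$$\|DZ\|_h+\|Z\|_\infty+|B_1^hZ|\le C\|L_hZ\|_h .$$

*Proof.* Let $W=DZ$ and $r=L_hZ$. By (2.2), the $j$-th equation determines $W_j$ from earlier values, because $h^{-\sigma}a_1+b_j^->0$.

Now let $Z_0=W_0=0$ and put $Q=M|Z|+|r|$. Taking absolute values in the same equation gives $\partial|W|_j\le\beta|W_{j-1}|+Q_j$. By (2.3) and $P\ge0$,

$$
|W|\le T_h|W|+P\star Q,\qquad(T_hy)_j:=\beta\sum_{i=1}^{j-1}P_{j-i}\,y_i .\tag{3.1}
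$$

By Lemma 1, $T_h$ has norm at most $\beta\lambda^{-\sigma}\le1-\varepsilon/\lambda$ on $\ell^1$ and on $\ell^\infty$ over $\{1,\dots,n\}$ with weight $e^{-\lambda x_j}$.

Put $m_n=h\sum_{j\le n}|W_j|$. Since $|Z_j|\le m_{j-1}$, we obtain

$$m_n\le Ch\sum_{j=1}^nQ_j\le C\|r\|_h+Ch\sum_{j<n}m_j .$$

The discrete Gronwall inequality gives $\|Z\|_\infty\le m_{N-1}\le C\|r\|_h$. Hence $\|Q\|_h\le C\|r\|_h$.

Multiply (3.1) by $x_j$, write $x_j=x_i+x_{j-i}$ in the sum, and use $\|P\|_h\le3h$ and (2.1). This gives

$$x_j|W_j|\le\big(T_h(x|W|)\big)_j+3\beta m_{N-1}+3\|Q\|_h .$$

So $\max_jx_j|W_j|\le C\|r\|_h$. As $x_{N-1}\ge1/2$, this also bounds $|W_{N-1}|$ and hence $|B_1^hZ|$. ∎

## 4. Proof of Theorem 1

Let $y$ and $H$ solve $Ly=0$ and $L_hH=0$ with

$$y(0)=H_0=\frac{\alpha_0}{1+|\alpha_0|},\qquad y'(0)=DH_0=\frac1{1+|\alpha_0|}.$$

Apply Lemmas 4 and 2 to $y$, and apply Lemma 5 to the difference between $H$ and the comparison grid function of $y$. This gives

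$$\|y\|_\infty+\|H\|_\infty\le C,\qquad|B_1^hH-B_1y|\le Ch .\tag{4.1}$$

**Part (a).** Let $V=DH$. Since $H_0\ge0$, $V_0>0$ and $c\ge0$, induction using (2.2) shows that $V_j\ge0$ and $H_j\ge0$ for all $j$. Hence $\partial V_j\ge-MV_j$, and (2.3) gives $V_j\ge V_0-M(P\star V)_j$. Summing and using Lemma 1, we get $(1+2M)\,h\sum_{j=0}^{N-1}V_j\ge V_0$. Therefore

$$B_1^hH\ge H_N\ge H_0+\frac{V_0}{1+2M}\ge\frac1{1+2M}.\tag{4.2}$$

Letting $h\to0$ in (4.1) gives $B_1y\ge1/(1+2M)$ as well.

*Discrete stability.* Every grid function can be written as $Z=B_0^hZ+tH+Z^0$, where the first term is a constant function, $t\in\mathbb R$, and $Z_0^0=DZ_0^0=0$. Lemma 5 bounds $Z^0$, since $L_hZ^0=L_hZ-c\,B_0^hZ$. Applying $B_1^h$ and using (4.2) then bounds $t$. Thus

$$\|Z\|_\infty\le C\big(\|L_hZ\|_h+|B_0^hZ|+|B_1^hZ|\big).\tag{4.3}$$

In particular, (1.2) is uniquely solvable.

*Continuous stability.* For later use we allow right-hand sides $F\in Y$. We seek $w=w(0)+Jz$, with $z\in Y$, and $s\in\mathbb R$ such that

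$$z=s+J^\sigma(bz+cw-F),\qquad w(0)-\alpha_0s=\zeta_0,\qquad w(1)+\alpha_1z(1)=\zeta_1 .\tag{4.4}$$

The value $z(1)$ makes sense because $J^\sigma$ maps $Y$ into $C(0,1]$. For continuous $F$, Lemma 3 shows that (4.4) is exactly (1.1) with data $F,\zeta_0,\zeta_1$.

The solutions of the first two equations in (4.4) are $w=\zeta_0+ty+Jz^0$, $t\in\mathbb R$, where $z^0$ is given by Lemma 3 with $\varphi=J^\sigma(c\zeta_0-F)$. The third equation determines $t$, because $B_1y\ge1/(1+2M)$. So (4.4) is uniquely solvable, and

$$\|w\|_\infty+|s|\le C\big(\|F\|_Y+|\zeta_0|+|\zeta_1|\big).\tag{4.5}$$

*Conclusion.* By (4.5) and Lemma 4, the solution of (1.1) satisfies

$$\|D_*^\delta u\|_X\le C(\|f\|_X+|\gamma_0|+|\gamma_1|).\tag{4.6}$$

Apply (4.3) to $Z=\tilde U-U$, and use Lemma 2 and (4.6). This proves (1.4).

**Part (b).** The hypothesis says that $B_1y\ne0$. By (4.1), $|B_1^hH|\ge|B_1y|/2$ for large $N$. The sign conditions were used only to bound these two numbers away from zero, so the rest of the proof is unchanged.

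For central differences the convective term is $b_j(V_{j-1}+V_j)/2$. Lemma 2 holds with the same proof. In Lemma 5, take $\lambda^\sigma=4M$ and $h\le1/\lambda$. Since $a_1\ge1$, the coefficient $h^{-\sigma}a_1-b_j/2$ is positive. Moreover,

$$\partial|W|_j\le\tfrac M2(|W_{j-1}|+|W_j|)+Q_j .$$

So (3.1) holds with $(T_hy)_j=\frac M2\sum_{i=1}^j(P_{j-i}+P_{j-i+1})y_i$, where $P_0:=0$. The weighted norms of this operator are at most $\frac M2(1+e^{\lambda h})\lambda^{-\sigma}<\frac12$. The remaining arguments apply as before. ∎

## 5. Proof of Theorem 2

**(a)** If $\max b<1$, take $\lambda=1$ and $\varepsilon=1-\beta$ in (1.3). If $\delta\ge\delta_0$, take $\lambda=(1+\beta)^{1/(\delta_0-1)}$ and $\varepsilon=1$. In both cases apply Theorem 1(a).

**(b)** Here $u'(x)=u'(0)E_\sigma(\beta x^\sigma)$, so

$$u(x)=\frac{1+\sigma I(x)}{1+\sigma I(1)},\qquad I(x)=\int_0^xE_\sigma(\beta t^\sigma)\,dt .$$

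The discrete solution is a positive multiple of $H$. Hence $V=DU\ge0$, $0\le U_0\le U_N=1$ and $V_0=\sigma U_0$. By (2.3) and Lemma 1,

$$V_j\le(1+2\beta)\max_{i<j}V_i\qquad(1\le j\le N-1).\tag{5.1}$$

Thus $1-U_0\le\sigma(1+2\beta)^N\to0$ as $\sigma\to0$. On the other hand,

$$\sigma I(1)\ge\sigma\sum_{0\le k\le1/\sigma}\frac1{\Gamma(2+k\sigma)}\ge\frac12,$$

so $u(0)\le2/3$. This proves the first inequality.

For the second, (5.1) gives $hV_{N-1}\le(1+2\beta)U_{N-1}$. Hence $U_{N-1}\ge1/(2+2\beta)$. We use the classical formula [11]

$$\frac{e^t}\sigma-E_\sigma(t^\sigma)=\frac{\sin\pi\sigma}\pi\int_0^\infty\frac{e^{-rt}r^{\sigma-1}\,dr}{r^{2\sigma}-2r^\sigma\cos\pi\sigma+1}\qquad(t\ge0).$$

The right side is positive and decreasing in $t$, and the left side equals $1/\sigma-1$ at $t=0$. Hence $e^t-1\le\sigma E_\sigma(t^\sigma)\le e^t$.

Put $\Lambda=\beta^{1/\sigma}\ge1$. Since $\Lambda\le e^{\Lambda/2}\le e^{\Lambda(1-h)}$, we obtain

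$$u(x_{N-1})\le\frac{\Lambda+e^{\Lambda(1-h)}}{e^\Lambda-1}\le4e^{-\Lambda h}.$$

Comparing this with the lower bound on $U_{N-1}$ proves the claim.

**(c)** In this part $C$ depends only on $b,c,\alpha_1$. Let $E=\tilde U-U$ and $g=D_*^\delta u$. Then $B_0^hE=0$, and Lemma 2 gives

$$\|L_hE\|_h+|B_1^hE|\le Ch\|g\|_X .$$

Choose $\hat\beta$ with $b^+(0)<\hat\beta<1$ and put $\hat b=\min(b,\hat\beta)$. Then $\hat b=b$ on some interval $[0,\xi]$ with $\xi>0$. Let $\hat L_h$ be the difference operator with $\hat b$ in place of $b$, and solve

$$\hat L_hZ=L_hE,\qquad Z_0=DZ_0=0 .$$

Lemma 5, with $\lambda=1$ and $\varepsilon=1-\hat\beta$, bounds $\|DZ\|_h$, $\|Z\|_\infty$ and $|B_1^hZ|$ by $Ch\|g\|_X$. Now

$$L_h(E-Z)_j=(\hat b_j-b_j)\,DZ_{j-1}.$$

This vanishes for $x_j\le\xi$. For $x_j>\xi$ we have $|DZ_{j-1}|\le2\|DZ\|_h/\xi$ by (2.1). So $\|L_h(E-Z)\|_\infty\le Ch\|g\|_X$.

By [1, Theorem 4.1], the matrix of (1.2) has a nonnegative inverse when $c\ge0$, $\alpha_1\ge0$ and $\alpha_0\ge1/(\delta-1)$. A constant barrier function therefore gives

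$$\|E-Z\|_\infty\le\frac{\|L_h(E-Z)\|_\infty}{\min c}+|B_1^h(E-Z)|\le Ch\|g\|_X .$$

Together with the bounds on $Z$ and $\tilde U-u$, this proves (c). ∎

## 6. Proof of Theorem 3

Constants may now depend on δ and on the data, but not on $h$. If $\sigma>1/2$, put $\tau=2\sigma-1\in(0,1)$.

### 6.1 Asymptotics of the kernel

Let $\mathcal A$ be the set of sequences $(r_n)_{n\ge1}$ with $\sum|r_n|+\sup n|r_n|<\infty$. It is an algebra under ⋆.

**Lemma 6.** There is a function Ω, equal to 0 if $\sigma\le1/2$ and to a constant multiple of $\omega_\tau$ if $\sigma>1/2$, such that the sequence $S_n-\int_{n-1}^n(\omega_{1+\sigma}+\Omega)$ belongs to $\mathcal A$.

*Proof.* Identify a sequence $r$ with the series $r(z)=\sum r_nz^{n-1}$, so that ⋆ becomes multiplication. For $\gamma\ne0,-1,-2,\dots$, the $n$-th entry of $(1-z)^{-\gamma}$ is

$$\frac{\Gamma(n+\gamma-1)}{\Gamma(\gamma)\Gamma(n)}=\frac{n^{\gamma-1}}{\Gamma(\gamma)}\Big(1+\frac{(\gamma-1)(\gamma-2)}{2n}+\frac{c_\gamma}{n^2}+O(n^{-3})\Big),\tag{6.1}$$

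with a constant $c_\gamma$. In particular, $(1-z)^\theta\in\mathcal A$ for every $\theta\ge0$.

The $n$-th entry of $a(z)/(1-z)$ is $\omega_{2-\sigma}(n)$. By (6.1), for a suitable constant $c'$,

$$\frac{a(z)}{1-z}=(1-z)^{\sigma-2}+\frac\sigma2(1-z)^{\sigma-1}+c'(1-z)^\sigma+r(z),\qquad r_n=O(n^{-2-\sigma}).$$

The tails $\sum_{k>n}r_k$ are $O(n^{-1-\sigma})$, so $r(z)\in r(1)+(1-z)\mathcal A$. Hence $m(z):=(1-z)^{1-\sigma}a(z)$ satisfies

$$m\in1+\frac\sigma2(1-z)+r(1)(1-z)^{2-\sigma}+(1-z)^2\mathcal A .$$

We have $m(1)=1$. For $|z|\le1$ with $z\ne1$,

$$(1-z)^\sigma m(z)=\sum_{n\ge1}(a_n-a_{n+1})(1-z^n)$$

has positive real part. So $m$ has no zero in the closed unit disc. By Wiener's lemma, $1/m$ has absolutely summable coefficients. Since $m'$ has bounded coefficients, so does $(1/m)'=-m'/m^2$. Thus $1/m\in\mathcal A$.

Now use $1/m=1-(m-1)+(m-1)^2/m$ and $m-1\in(1-z)\mathcal A$. This gives

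$$S(z)=\frac{(1-z)^{-1-\sigma}}{m(z)}\in(1-z)^{-1-\sigma}-\frac\sigma2(1-z)^{-\sigma}-r(1)(1-z)^{1-2\sigma}+\mathcal A .$$

By (6.1), the first two terms together have $n$-th entry

$$\omega_{1+\sigma}(n)-\tfrac12\omega_\sigma(n)+O(n^{\sigma-2})=\int_{n-1}^n\omega_{1+\sigma}+O(n^{\sigma-2}).\tag{6.2}$$

The third term lies in $\mathcal A$ if $\sigma\le1/2$. Otherwise its $n$-th entry is $-r(1)\int_{n-1}^n\omega_\tau+O(n^{\tau-2})$, and we take $\Omega=-r(1)\omega_\tau$. ∎

### 6.2 Expansion of the comparison function

We use the regularity theorem of Pedas and Tamme [7, Theorem 2.1], in the form stated in [1, Theorem 3.1]. Suppose that $b,c,f\in C^{2,2-\delta}$, that the homogeneous problem has only the zero solution, and that no nonzero affine function satisfies the homogeneous boundary conditions. Then $g=D_*^\delta u\in C^{2,2-\delta}$.

These hypotheses hold by Theorem 1(a) and because $1+\alpha_0+\alpha_1\ne0$. By (4.6) and the closed graph theorem,

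$$\|g\|_*\le C(\|f\|_*+|\gamma_0|+|\gamma_1|).$$

All estimates below depend on $f,\gamma_0,\gamma_1$ only through a factor $\|g\|_*$, which we suppress.

For grid functions write $A\simeq B$ if $\|A-B\|_h\le Ch^\delta$. We use four facts, all immediate from the definition and (2.1).

- If $|A_j|\le Ch^\sigma|r_j|$ for a fixed $r\in\mathcal A$, or if $\|A\|_\infty\le Ch^\delta$, then $A\simeq0$.
- If $A\simeq0$ and $\|B\|_h\le Ch$, then $A\star B\simeq0$.
- If $A\simeq0$ and $A_0=0$, then $(A_{j-1})_j\simeq0$.
- If $A\simeq0$ on $\{1,\dots,N\}$, then $h\sum|A_j|+|A_N|\le Ch^\delta$.

For $0<\gamma<1$, let $\mathcal C_\gamma\subset Y$ be the space of locally Lipschitz functions $F$ on $(0,1]$ with $|F|+x|F'|\le Cx^{\gamma-1}$ almost everywhere. It is closed under multiplication by $b$, $b^+$ and $c$. It contains $JG$ for every $G\in\mathcal C_{\gamma'}$, $0<\gamma'<1$. It also contains $\omega_\gamma*g'$, as one sees by differentiating

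$$(\omega_\gamma*g')(x)=x^\gamma\int_0^1\omega_\gamma(1-t)\,g'(xt)\,dt .$$

In particular $v'=g(0)\omega_\sigma+\omega_\sigma*g'\in\mathcal C_\sigma$, where $v=u'$.

For $F\in\mathcal C_\gamma$ put $F_j=F(x_j)$ for $j\ge1$ and $F_0=0$. The defining bounds give

$$
|F_j-F_{j-1}|+\Big|F_j-\frac1h\int_{x_{j-1}}^{x_j}F\Big|\le Ch^{\gamma-1}j^{\gamma-2},\qquad h\sum_{i<j}F_i=JF(x_j)+O(h^\gamma).\tag{6.3}
$$

The second estimate follows by summing the first and using $h|F_j|\le Ch^\gamma$.

Define

$$\Phi_1=-\tfrac12g(0)\,\omega_\sigma\in\mathcal C_\sigma,\qquad\Phi_2=g(0)\,\Omega+\Omega*g' .$$

If $\sigma>1/2$, then $\Phi_2\in\mathcal C_\tau$. If $\sigma\le1/2$, then $\Phi_2=0$, and every term below that is derived from it vanishes. Note that $h=h^{\delta-\sigma}$ and $h^{2-\sigma}=h^{\delta-\tau}$. So both $h\Phi_1$ and $h^{2-\sigma}\Phi_2$ have the form $h^{\delta-\gamma}F$ with $F\in\mathcal C_\gamma$.

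**Lemma 7.** With $q_1=J\Phi_1-\frac12(v-v(0))$ and $q_2=J\Phi_2$,

$$
\begin{aligned}
\tilde V_j-v_j&\simeq(h\Phi_1+h^{2-\sigma}\Phi_2)(x_j),\\
\tilde V_{j-1}-v_j&\simeq\big(h(\Phi_1-v')+h^{2-\sigma}\Phi_2\big)(x_j),\\
\tilde U_j-u_j&=(hq_1+h^{2-\sigma}q_2)(x_j)+O(h^\delta)\quad\text{uniformly in }j.
\end{aligned}
$$

*Proof.* We start from (2.6). Note that $h^\sigma\Omega(t/h)=h^{2-\sigma}\Omega(t)$, and that the sequence $\int_{n-1}^n\Omega-\Omega(n)$ lies in $\mathcal A$. So Lemma 6 and (6.2) give

$$K(x_j)\simeq-\tfrac h2\omega_\sigma(x_j)+h^{2-\sigma}\Omega(x_j).$$

For the first relation it remains to show that $((K-h^{2-\sigma}\Omega)*g')(x_j)\simeq0$. Write $K-h^{2-\sigma}\Omega=\bar K+K^\circ$, where $\bar K$ is constant on each mesh cell and $K^\circ$ has mean zero on each cell.

By Lemma 6, the cell values of $\bar K$ form a sequence $\simeq0$. Since $|(\bar K*g')(x_j)|\le(|\bar K|\star[g'])_j$, the contribution of $\bar K$ is $\simeq0$.

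On the $n$-th cell, $n\ge2$, the function $|K^\circ|$ is at most the oscillation of $\omega_{1+\sigma}+h^{2-\sigma}\Omega$. Hence $|K^\circ|\le Ch^\sigma n^{\sigma-1}$ there. On the first cell, $|K^\circ(t)|\le Ch^\sigma(1+|\Omega(t/h)|)$. We claim that for $1\le k\le j$,

$$\Big|\int_{x_{k-1}}^{x_k}K^\circ(x_j-t)g'(t)\,dt\Big|\le C\,h^\sigma(j-k+1)^{\sigma-1}\cdot h^\sigma k^{\sigma-2}.$$

For $k\ge2$, the zero mean lets us replace $g'(t)$ by $g'(t)-g'(x_k)=O(h^{\sigma-1}k^{\sigma-2})$, and the claim follows. For $k=1$ it follows directly from $|g'(t)|\le Ct^{\sigma-1}$; when also $j=1$, the integral is bounded by convergent Beta integrals.

Sum over $k$. Since $\|(h^\sigma n^{\sigma-1})_n\|_h\le Ch$ and $(h^\sigma k^{\sigma-2})_k\simeq0$, the contribution of $K^\circ$ is $\simeq0$. This proves the first relation.

For the second, shift the index in the first and apply (6.3) to $\Phi_1$, $\Phi_2$ and $v'$. For $v'$ this gives $v_j-v_{j-1}\simeq hv'(x_j)$.

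For the third, note that the trapezoidal rule for $v$ has error $O(h^\delta k^{\sigma-2})$ on the $k$-th cell, because $v'\in\mathcal C_\sigma$. Hence

$$h\sum_{i=0}^{j-1}v_i=u_j-u(0)-\tfrac h2(v_j-v(0))+O(h^\delta).$$

Add $h\sum_{i<j}(\tilde V_i-v_i)$ and evaluate it using the first relation and (6.3). ∎

### 6.3 Proof of (a)

Insert Lemma 7 in (2.5) and in the boundary conditions. We obtain $B_0^h(\tilde U-U)=0$ and

$$L_h(\tilde U-U)\simeq h\Psi_1+h^{2-\sigma}\Psi_2,\qquad B_1^h(\tilde U-U)=h\mu_1+h^{2-\sigma}\mu_2+O(h^\delta),\tag{6.4}$$

where

$$
\begin{aligned}
\Psi_1&=b\Phi_1-b^+v'+cq_1\in\mathcal C_\sigma,&\qquad\mu_1&=q_1(1)+\alpha_1\big(\Phi_1(1)-v'(1)\big),\\
\Psi_2&=b\Phi_2+cq_2\in\mathcal C_\tau,&\mu_2&=q_2(1)+\alpha_1\Phi_2(1).
\end{aligned}
$$

Let $\mathcal S(F,\mu)$ be the solution $w$ of (4.4) with $\zeta_0=0$ and $\zeta_1=\mu$. Let $\mathcal S_h(F,\mu)$ be the solution of the scheme with the same data. We claim that

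$$\|\mathcal S_h(F,\mu)-\mathcal S(F,\mu)\|_\infty\le Ch^\gamma\qquad\text{for }F\in\mathcal C_\gamma.\tag{6.5}$$

Indeed, $F^h(x):=F(\max(x,h))$ agrees with $F$ at all interior nodes, and

$$\|F^h\|_X\le Ch^{\gamma-1},\qquad\|F-F^h\|_Y\le Ch^\gamma .$$

So (6.5) follows from Theorem 1(a) applied to $F^h$ and from (4.5) applied to $F-F^h$.

By (6.4), (4.3) and (6.5),

$$\tilde U-U=h\,\mathcal S(\Psi_1,\mu_1)+h^{2-\sigma}\mathcal S(\Psi_2,\mu_2)+O(h^\delta)$$

uniformly at the nodes. Since $2-\sigma=3-\delta$, the third relation of Lemma 7 gives the asserted expansion with

$$w_i=q_i-\mathcal S(\Psi_i,\mu_i),\qquad i=1,2.$$

If $b=c=0$ and $f=-1$, then $g=1$, $q_1=-x^\sigma/\Gamma(\delta)$ and $\Psi_1=0$. So $\mathcal S(\Psi_1,\mu_1)$ is affine while $q_1$ is not, and $w_1\not\equiv0$. Thus $h^{-1}\|U-u\|_\infty\to\max|w_1|>0$.

### 6.4 Proof of (b) and (c)

The combination in (b) reproduces terms independent of $h$, and it annihilates terms proportional to $h$ or to $h^{3-\delta}$. So (b) follows from (a).

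For (c), fix a nonzero $\chi\in C_c^\infty(0,1/4)$ with $\chi\ge0$ and $\|\chi\|_\infty+\|\chi'\|_\infty+\|\chi''\|_\infty\le1$. Let $f(x)=h^\sigma\chi(x/h)$. Then $\|f\|_*\le1$, and $f$ vanishes at every point $ih/4$.

The corresponding solution $u$ equals $-J^\delta f$ plus an affine function. Since $\omega_\delta$ is uniformly continuous on $[-1,1]$,

$$h^{-\delta}J^\delta f\to\Big(\int\chi\Big)\,\omega_\delta\quad\text{uniformly on }[0,1].$$

Therefore, with $n=\lfloor N/2\rfloor$,

$$h^{-\delta}\,|u(0)-2u(x_n)+u(x_{2n})|\to\frac{2^{1-\sigma}-1}{\Gamma(\delta)}\int\chi>0 .$$

So there is $c_*>0$ with $\max_j|u(x_j)|\ge c_*h^\delta$ for all large $N$. Any rule returns the same output for $f$ and $-f$, whose solutions are $u$ and $-u$. Its error is therefore at least $c_*h^\delta$ for one of them. ∎
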